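# Thickening commutes with translation: a short proof of the Švarc–Milnor lemma for semimetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gray and Kambites extended the Švarc–Milnor lemma to groups acting on spaces whose distances may be asymmetric or infinite. We give a short, self-contained proof of their full theorem. It rests on one observation: thickening a set commutes with translating it. This reduces both quasi-isometry inequalities to a check at a single scale. Outward proper and inward proper actions are treated together.

## 1. The theorem

We use the definitions of Gray and Kambites [4].

A *semimetric space* is a set $X$ with a function $d:X\times X\to[0,\infty]$ that satisfies the triangle inequality and vanishes exactly on the diagonal. Symmetry is not assumed.

- A *basepoint* is a point $o$ with $d(o,y)<\infty$ for all $y$.
- $X$ is *geodesic* if, whenever $\ell=d(x,y)<\infty$, there is a map $p:[0,\ell]\to X$ with $p(0)=x$, $p(\ell)=y$ and $d(p(a),p(b))\le b-a$ for $a\le b$.
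- $X$ is *quasi-metric* if all distances are finite and there are constants $\lambda,\varepsilon$ with $d(y,x)\le\lambda d(x,y)+\varepsilon$ for all $x,y$.
- The *out-ball* and *in-ball* of radius $r<\infty$ about $c$ are $\{y:d(c,y)\le r\}$ and $\{y:d(y,c)\le r\}$. Their intersection is the *strong ball*.

A map $f:(X',d')\to(X,d)$ is a *quasi-isometry* if there are constants $\lambda\ge1$, $\varepsilon>0$ and $\mu\ge0$ such that
$$\lambda^{-1}d'(u,v)-\varepsilon\le d(f(u),f(v))\le\lambda d'(u,v)+\varepsilon\qquad(u,v\in X'),$$
and the strong balls of radius $\mu$ about points of $f(X')$ cover $X$.

An action of a group $G$ on $X$ by isometries is *cocompact* if the translates of some strong ball cover $X$. It is *outward proper* if $\{g:B\cap gB\ne\varnothing\}$ is finite for every out-ball $B$, and *inward proper* if this holds for every in-ball. (The definition in [4] also allows $d(B,gB)=0$ or $d(gB,B)=0$ in place of $B\cap gB\neq\varnothing$. Each of those versions trivially implies ours.)

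If $S$ is a finite symmetric generating set of $G$, the *word metric* $d_S(g,h)$ is the least $n\ge0$ with $g^{-1}h\in S^n$. The choice of $S$ is immaterial, since rewriting one finite generating set in terms of another changes word lengths by a bounded factor.

**Theorem** (Gray–Kambites [4, Theorem 1]). *Let a group $G$ act by isometries on a geodesic semimetric space $X$ with basepoint $o$. Suppose the action is cocompact, and either outward proper or inward proper. Then $G$ is finitely generated, the map $g\mapsto go$ is a quasi-isometry, and $X$ is quasi-metric.*

## 2. Earlier proofs, and what is new

The classical lemma is due to Švarc [10] and Milnor [8]. The proof of the semimetric version in [4] follows the classical argument as presented in [3]. It starts from a strong ball $K$ whose translates cover $X$ and has four stages.

1. Using an auxiliary ball, it finds a gap $r>0$ such that $d(K,gK)<r$ forces $d(K,gK)=0$.
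2. It subdivides a geodesic more finely than $r$, chooses a group element for each subdivision point, and forms a telescoping product.
3. It proves the opposite inequality by a separate induction.
4. It deduces that $X$ is quasi-metric from general results on quasi-isometries.

Only the outward proper case is written out. The later extension to monoids [5, Theorem 4.1] retains stages 1–3. These are the only proofs I know in the asymmetric setting.

For symmetric distances, the usual short proofs avoid stage 1 by taking a larger generating set [1, Proposition I.8.19], [6, Proposition 5.4.1]. I borrow that idea. Those proofs retain stages 2 and 3, as does the recent elementary proof for inverse monoids [7, Theorem 2.4]. The "proof by definition" [2] first obtains a coarse equivalence. It then quotes the fact that a coarse equivalence of geodesic spaces is a quasi-isometry, which is where the linear estimates lie.

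**What is new here is the proof.** Let $N$ be the operation of thickening a set by distance $1$, and let $S$ be a finite set supplied directly by the definition of properness. We check that
$$NK\subseteq SK\subseteq N^LK$$
for some $L$. Since $N$ commutes with translation, these inclusions can be raised to the $n$th power. This one step replaces both stages 2 and 3. Stages 1 and 4 are not needed, and no outside result is used.

The iteration is modelled on a familiar step in additive combinatorics: $A+A\subseteq F+A$ implies $(n+1)A\subseteq nF+A$ (compare Ruzsa [9]). Unwinding it would recover the classical chain of translates, but that chain never has to be constructed. I do not know a source that proves the Švarc–Milnor lemma this way, though so elementary an argument may be folklore in the symmetric case.

## 3. The proof

**Lemma.** *Let $P$ and $Q$ be commuting, inclusion-preserving operations on subsets of $X$. If $PK\subseteq QK$, then $P^nK\subseteq Q^nK$ for all $n\ge0$.*

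*Proof.* Inductively, $P^{n+1}K\subseteq PQ^nK=Q^nPK\subseteq Q^{n+1}K$. ∎

*Proof of the theorem.* For $Y\subseteq X$, put $NY=\{y:d(x,y)\le1\text{ for some }x\in Y\}$. Then
$$N^nY=\{y:d(x,y)\le n\text{ for some }x\in Y\}.\tag{1}$$
Here $\subseteq$ is the triangle inequality, and $\supseteq$ follows by moving along a geodesic in steps of length at most $1$.

**One step.** Let $K$ be a strong ball whose translates cover $X$. Replacing it by a translate, assume $o\in K$. Let $D$ be twice its radius, so that all distances within $K$ are at most $D$. Let $B\supseteq K$ be the out-ball or in-ball of radius $D+1$ about $o$, according as the action is outward or inward proper. Then
$$S=\{g\in G:B\cap gB\ne\varnothing\}$$
is finite and symmetric. Since $o$ is a basepoint, there is a positive integer $L\ge D+\max_{s\in S}d(o,so)$. We claim that
$$NK\subseteq SK\subseteq N^LK.\tag{2}$$

For the first inclusion, let $x\in K$ and $d(x,y)\le1$, and choose $g$ with $y\in gK$. In the outward case $d(o,y)\le D+1$, so $y\in B\cap gB$. In the inward case $d(x,go)\le1+D$, so $x\in B\cap gB$. Either way $g\in S$. The second inclusion holds because $d(o,y)\le d(o,so)+D\le L$ for $s\in S$ and $y\in sK$.

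**All steps.** Since $G$ acts by isometries, $N$ commutes with the operation $Y\mapsto SY$. The Lemma, applied to each inclusion in (2), gives
$$N^nK\subseteq S^nK\subseteq N^{Ln}K\qquad(n\ge0).\tag{3}$$

**Conclusion.** Let $x\in K$ and $y\in gK$. By (1) and (3):

- If $d(x,y)\le n$, then $y\in wK$ for some $w\in S^n$. Thus $wB$ meets $gB$, so $g\in wS\subseteq S^{n+1}$.
- If $g\in S^n$, then $y\in N^{Ln}K$, so $d(x,y)\le D+Ln$.

The first statement, with $x=o$ and $y=go$, shows that $S$ generates $G$. After translation, the two statements give
$$d_S(g,h)-2\ \le\ d(x,y)\ \le\ L\,d_S(g,h)+D\qquad(x\in gK,\ y\in hK).\tag{4}$$

Taking $x=go$ and $y=ho$ gives the quasi-isometry inequalities. The strong balls of radius $D$ about the points $go$ contain the sets $gK$, so they cover $X$. Hence $g\mapsto go$ is a quasi-isometry.

Finally, (4) shows that all distances in $X$ are finite. Since $d_S$ is symmetric, it also gives $d(y,x)\le L\,(d(x,y)+2)+D$. So $X$ is quasi-metric. ∎

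## 4. Consequences of the proof

Nothing in this section is needed for the theorem.

**Directed graphs.** Geodesics were used only to obtain (1). That identity also holds on the vertex set of any directed graph with its directed path distance. The theorem therefore holds for such vertex sets too, with no need to fill in the edges as in [4, Section 4].

**Quasi-metricity on its own.** Gray and Kambites remark that there seems to be no easier way to show that $X$ is quasi-metric than to prove the whole theorem. In fact (1) and (2) suffice.

Suppose $d(x,y)\le1$, and translate so that $x\in K$. Then $y\in sK$ for some $s\in S$. Since $s^{-1}y\in K$ and $s^{-1}x\in SK\subseteq N^LK$, we have $d(y,x)\le D+L$. By (1) and the triangle inequality,
$$d(y,x)\le(D+L)\lceil d(x,y)\rceil$$
whenever $d(x,y)$ is finite. Taking $x=o$ shows that $d(y,o)<\infty$ for all $y$, so all distances are finite.

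**One ball suffices.** Properness was used only for the single ball $B$. Under the other hypotheses, finiteness of that one set $S$ implies both outward and inward properness, so the two are equivalent.

To see this, let $B'$ be any out-ball or in-ball. By (4), the set $F=\{h:hK\cap B'\ne\varnothing\}$ is finite. If $y\in B'\cap gB'$, choose $f$ with $g^{-1}y\in fK$. Then $f\in F$ and $gf\in F$, so $g$ lies in the finite set $FF^{-1}$.
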